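\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\definecolor{shadecolor}{gray}{0.93}
\newenvironment{graybox}{\begin{shaded}\small\noindent\ignorespaces}{\end{shaded}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\pref}{\operatorname{pref}}
\newcommand{\cS}{\mathcal{S}}

\title{Shortest Common Superstring Is Fixed-Parameter Tractable\\ in the Ratio of Superstring Length to String Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shortest Common Superstring problem (SCS) asks for a string of minimum length in which each of $n$ given strings occurs.
Exact algorithms for it have been measured mainly in terms of~$n$.
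We show that the number of strings is not what makes the problem hard.
If every input string has length at least~$\ell$ and $k=\lceil\OPT/\ell\rceil$, then SCS can be solved deterministically in time $2^{O(k\log\log k)}$ times a fixed polynomial in the input size.
In the language of genome assembly, the coverage affects the running time only polynomially, whatever the repeats are.

The algorithm rests on a structural theorem about the maximum-overlap greedy algorithm, whose conjectured approximation ratio~$2$ was recently refuted.
On every instance, one can forbid $O(k)$ of the possible merges so that the greedy algorithm returns an \emph{optimal} superstring.
This bound is tight up to a constant factor.
\end{abstract}

\section{Solving Shortest Common Superstring Exactly}
\label{sec:intro}

An instance of the Shortest Common Superstring problem (SCS) is a set~$\cS$ of $n$ strings of total length~$N$.
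The task is to find a string of minimum length $\OPT$ in which all of them occur.
SCS is NP-hard~\cite{GMS80} and is a standard idealization of genome assembly.

For almost forty years, work on SCS centered on the greedy algorithm, which keeps merging two strings with the longest overlap~\cite{TU88,BJLTY94}.
Chukhin, Kulikov, Mihajlin, and Smal~\cite{CKMS26} proved a tight inequality for cycle covers and deduced that its approximation ratio is at most~$3$.
The ratio is at least $12/5$~\cite{CGH26}, so the conjectured value~$2$ is wrong, although a different algorithm has been announced to attain it~\cite{OpenAI26}.

The classical exact algorithm takes time $2^nN^{O(1)}$~\cite{Bellman62,HK62}.
Faster algorithms were designed for strings of bounded length~\cite{GKM13,GKM14}, and several other parameters were studied in~\cite{BFGKKS17}.
Very recently, the $2^n$ bound was beaten for directed Hamiltonicity~\cite{KK26}, and subexponential algorithms for Hamiltonicity followed~\cite{KKN26}.

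However, $n$ is a poor measure of the instances that motivate SCS.
A genome of length $k\ell$ can be tiled by $k$ reads of length~$\ell$, but it is sequenced with $n\gg k$ reads; the ratio $n/k$ is called the coverage.
The additional reads cannot simply be discarded, since each of them constrains the answer.
Nor can one safely merge the pairs with the longest overlaps, since this is how the greedy algorithm goes wrong.
Assembly is known to become easy under assumptions on the repeats (see, e.g.,~\cite{NP09}).
Without such assumptions, we are not aware of an earlier polynomial-time algorithm for SCS even for an arbitrary fixed~$k$.

\subsection*{Our Contribution}
To allow for a few short strings, define the \emph{span} of~$\cS$ as
\[
  k=\min_{\ell\in\{1,2,\dotsc\}}\Bigl(\lceil \OPT/\ell\rceil+|\{s\in\cS\colon |s|<\ell\}|\Bigr).
\]
The span never exceeds $n+1$, and it is at most $\lceil\OPT/\ell\rceil$ if all strings have length at least~$\ell$.
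Throughout, logarithms inside $O(\cdot)$ are taken to be at least~$1$.

\begin{theorem}\label{thm:main}
SCS can be solved by a deterministic algorithm in time $2^{O(k\log\log k)}\cdot N^{O(1)}$, over any alphabet.
The running time of this algorithm is also at most $(2+n/k)^{O(k)}\cdot N^{O(1)}$.
\end{theorem}

In particular, SCS is solvable in polynomial time when $k=O(\log N/\log\log\log N)$.
When $k\le n^{1-\varepsilon}$, the exponential factor is $2^{n^{1-\varepsilon+o(1)}}$, which no bound of the form $2^{n^{1-o(1)}}$ implies.

Over an alphabet of size $\sigma\ge2$, fewer than $\sigma^\ell$ strings are shorter than~$\ell$.
Taking $\ell=\lceil\frac12\log_\sigma\OPT\rceil$ gives a bound that needs no assumption on lengths.

\begin{corollary}
Over a fixed alphabet, SCS can be solved by a deterministic algorithm in time $2^{O(\OPT\cdot\log\log\OPT/\log\OPT)}\cdot N^{O(1)}$.
\end{corollary}

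Behind Theorem~\ref{thm:main} is the fact that the greedy algorithm, which makes $n-1$ merges, needs to be overruled only $O(k)$ times.

\begin{theorem}\label{thm:greedy}
For every instance and every order in which ties are broken, there is a set of at most $60(k+2)$ ordered pairs of input strings with the following property.
If the greedy algorithm is forbidden to join these pairs, then it outputs a shortest common superstring.
\end{theorem}

Theorem~\ref{thm:lower} shows that $k/2$ pairs may be necessary.
These results concern exact solutions.
They do not determine the approximation ratio of the greedy algorithm, which remains between $12/5$ and~$3$, and they do not improve the polynomial-time approximation ratio for general instances.

The proof has three steps.
First, the places where a canonical optimal solution disobeys the greedy rule form a non-crossing chord diagram, which we show to have only $O(k)$ regions.
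Second, only $O(k\log k)$ strings have a contested best successor.
Guessing the $O(k)$ exceptions among the corresponding $O(k\log k)$ decisions costs a factor of $(\log k)^{O(k)}$.
Third, a correct guess leaves $O(k)$ pieces, which a dynamic program joins optimally.

Several ingredients have precursors.
The hierarchical graph and its Eulerian view of SCS come from~\cite{GKM14,GKLMN19}.
Switching a walk at two interleaved repeated vertices is the transposition of Ukkonen~\cite{Ukkonen92}.
Lemma~\ref{lem:branching} adapts the light-edge argument used for irreducible LCP values~\cite{KMP09,KKP16,KK20}.
The last step is a rural postman problem.
For that problem, Gutin, Wahlstr\"om, and Yeo~\cite{GWY17} gave a randomized algorithm that is single-exponential in the number of components; our special case has a simple deterministic solution.
The inequality of~\cite{CKMS26} is used to count cycles and to estimate~$k$.

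\section{Known Technical Results}
\label{sec:known}
This section fixes notation and collects the facts that we use.
Examples appear in gray boxes, and no proof depends on them.

We assume that $\cS$ is \emph{substring-free}: no input string occurs in another one.
Deleting such strings preserves $\OPT$ and does not increase~$k$.

\subsection{Overlaps and Tours}
The \emph{overlap} $\ov(s,t)$ is the longest proper suffix of~$s$ that is also a proper prefix of~$t$, and $\pref(s,t)$ is defined by $s=\pref(s,t)\ov(s,t)$.
The \emph{overlap graph} has vertex set~$\cS$ and edge set $\cS\times\cS$, loops included.
The \emph{cost} of an edge $(s,t)$ is $|\pref(s,t)|$.
A \emph{tour} $H$ is a Hamiltonian cycle of this graph, and $H(s)$ denotes the successor of~$s$ in~$H$.

Every shortest superstring is obtained by ordering the input strings and overlapping consecutive ones as much as possible.
Add to~$\cS$ a string \texttt{\#} consisting of one new letter.
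This increases $\OPT$ by exactly one and $k$ by at most two.
As \texttt{\#} overlaps nothing, a tour cut open at \texttt{\#} gives a superstring whose length is the cost of the tour.
Unless stated otherwise, $\cS$ includes \texttt{\#} from now on, and $n,N,k,\OPT$ refer to this extended instance.
Thus, \emph{$\OPT$ is the minimum cost of a tour}.

We fix a value of~$\ell$ attaining the minimum in the definition of~$k$.
An input string is \emph{long} if its length is at least~$\ell$ and \emph{short} otherwise.
If $m$ is the number of short strings, then
\begin{equation}\label{eq:span}
  m+\OPT/\ell\le k.
\end{equation}

\subsection{The Greedy Algorithm and Cycle Covers}
Fix a total order on the edges in which overlap lengths are nonincreasing; ties are broken arbitrarily.
The words \emph{first} and \emph{precedes} refer to this order when applied to edges.
The greedy algorithm scans the edges in this order and builds a Hamiltonian path.
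It takes $(s,t)$ unless it has already taken an edge leaving~$s$ or an edge entering~$t$, or $(s,t)$ would close a cycle.

Without the last restriction, the scan produces the \emph{greedy cycle cover}~$\mathcal C$.
For $C\in\mathcal C$, let $w(C)$ be its cost and $o(C)$ the overlap length of its last edge.
Let $W$ and $O$ be the sums of these quantities over~$\mathcal C$.
Removing the last edge of~$C$ and merging the remaining path gives a string of length $w(C)+o(C)$ that contains all strings of~$C$.
Hence $\OPT\le W+O\le N$.

\begin{lemma}[\cite{BJLTY94,CKMS26}]\label{lem:cover}
$W\le\OPT$ and $O\le\OPT+W$. In particular, $W+O\le3\OPT$.
\end{lemma}

\subsection{The Hierarchical Graph}
The vertices of the \emph{hierarchical graph}~\cite{GKM14,GKLMN19} are all substrings of input strings, including the empty one.
For a letter~$a$, it has an arc $x\to xa$ of cost~$0$ and an arc $ax\to x$ of cost~$1$ whenever both ends are vertices.
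We reserve the word \emph{arc} for this graph and the word \emph{edge} for the overlap graph.

The \emph{walk of an edge} $(s,t)$ descends from $s$ to $\ov(s,t)$ by deleting letters on the left and then ascends to~$t$ by appending letters on the right.
Its cost equals the cost of the edge.
The walk of a path or a cycle is the concatenation of the walks of its edges.

\begin{lemma}\label{lem:walk}
Let a nonempty walk of cost~$w$ lead from $s\in\cS$ to $t\in\cS$.
Then $w\ge|\pref(s,t)|$.
If $s=t$ and $w<|s|$, then $w$ is a period of~$s$.
\end{lemma}
\begin{proof}
No vertex extends~$s$, so the first arc deletes a letter and $w\ge1$.
If $w\ge|s|$, there is nothing to prove.
Otherwise, the last $|s|-w$ letters of~$s$ are never deleted, so they form a prefix of~$t$.
This prefix is proper because $\cS$ is substring-free.
Both claims follow.
\end{proof}

Consequently, a closed walk visiting all input strings yields a tour of at most the same cost: choose one visit of each input string and list these visits in cyclic order.

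\section{Optimal Bound on the Number of Vetoes}
\label{sec:vetoes}

An edge $(s,t)\notin H$ is a \emph{veto} of a tour~$H$ if it precedes both the edge of~$H$ leaving~$s$ and the edge of~$H$ entering~$t$.
These are the edges that a scan producing~$H$ must reject even though both of their ends are available.

Write each tour as a $0/1$ vector indexed by the edges in the fixed order.
The \emph{canonical tour} is the optimal tour with the lexicographically largest vector.

\subsection{Upper Bound}

\begin{theorem}\label{thm:vetoes}
The canonical tour has at most $60k$ vetoes.
\end{theorem}

Call an edge $(s,t)$ \emph{mutual} if it is the first edge leaving~$s$ and also the first edge entering~$t$.
Mutual edges form vertex-disjoint paths and cycles, and they all belong to the greedy cycle cover.
A mutual edge that is missing from a tour is a veto of that tour.

Call $s\in\cS$ \emph{ambiguous} if no mutual edge leaves it.
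The next lemma ties each ambiguous string to the left end of a repeat.
For $s\in\cS$, let $x_s$ be the longest suffix of~$s$ that occurs in another input string.
It is a proper suffix; let $a_s$ be the letter before it in~$s$.

\begin{lemma}\label{lem:special}
\leavevmode
\begin{enumerate}
\item[(a)] If $s\ne s'$, then $a_sx_s$ is not a prefix of $a_{s'}x_{s'}$.
\item[(b)] If $s$ is ambiguous, then $|x_s|\ge|\ov(s,t)|$ for all $t\in\cS$, and $bx_s$ occurs in an input string for some letter $b\ne a_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the maximality of~$x_s$, the string $a_sx_s$ occurs in no input string other than~$s$.
This proves~(a).

For~(b), let $(s,t)$ be the first edge leaving~$s$.
It is preceded by an edge $(s',t)$ with $s'\ne s$.
So $\ov(s,t)$ is a prefix of $\ov(s',t)$, which is a proper suffix of~$s'$.
Hence $\ov(s,t)$ occurs in~$s'$ with some letter before it, and $|x_s|\ge|\ov(s,t)|$.
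Since $(s,t)$ has the longest overlap among the edges leaving~$s$, the first claim follows.

If $|x_s|>|\ov(s,t)|$, then $x_s$ is not a prefix of another input string, because it would give an edge leaving~$s$ with a longer overlap.
So, whether or not $x_s=\ov(s,t)$, the string $x_s$ occurs in another input string with some letter~$b$ before it.
By maximality, $b\ne a_s$.
\end{proof}

A cheap closed walk can pass through a long string only if that string has a small period.
Few such strings are ambiguous.

\begin{lemma}\label{lem:periodic}
At most $4\OPT/\ell$ long ambiguous strings have a period of at most $\ell/8$.
\end{lemma}
\begin{proof}
Let $u$ be an optimal superstring, and let $s$ be a string as in the statement, with period $p\le\ell/8$.
By Lemma~\ref{lem:special}(b), we have $|x_s|\ge|\ov(s,s)|\ge|s|-p\ge\ell/2$, and $x_s$ occurs in~$u$ at a starting position~$i$ with $u[i-1]\ne a_s$.
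Fix one such position for every~$s$.
It suffices to show that these positions are more than $\ell/4$ apart, because at least $\ell/2$ letters of~$u$ start at each of them.

Suppose that another such string~$s'$, with period $p'\le\ell/8$ and position~$i'$, satisfies $0\le i'-i\le\ell/4$.
Then the positions $i',\dotsc,i'+p+p'-1$ lie in both chosen occurrences.
Since $a_{s'}x_{s'}$ has period~$p'$ and $x_s$ has period~$p$,
\[
  a_{s'}=u[i'-1+p']=u[i'-1+p+p']=u[i'-1+p].
\]
If $i<i'$, then position $i'-1$ lies in the occurrence of~$x_s$.
So $u[i'-1]=u[i'-1+p]=a_{s'}$, contrary to the choice of~$i'$.
If $i=i'$, then $a_s=u[i-1+p]=a_{s'}$, and one of $x_s,x_{s'}$ is a prefix of the other.
This contradicts Lemma~\ref{lem:special}(a).
\end{proof}

Let $H$ be the canonical tour.
We draw its closed walk as a circle and mark on it $n$ \emph{string points}, one for each input string.
They divide the circle into the walks of the edges of~$H$.

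Let $(s,t)$ be a veto.
Its overlap is at least as long as the overlaps of the edges of~$H$ leaving~$s$ and entering~$t$.
Therefore the vertex $\ov(s,t)$ lies both on the descent from~$s$ and on the ascent to~$t$.
We join these two visits by a \emph{chord}.

To make all points distinct, we place the chord ends between the string points $s$ and $H(s)$ as follows.
The ends of the vetoes leaving~$s$ come at the beginning, in the fixed order.
They are followed by the ends of the vetoes entering $H(s)$, in the reverse of the fixed order.
This placement agrees with the order of the visits along the walk, and consecutive points may be joined by an empty walk.
The two ends of a chord lie on different edges of~$H$, as a veto does not belong to~$H$.

To \emph{switch} at a chord means that, on arriving at either of its ends, we continue forward from the other end.
Both ends are visits of the same vertex.
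So switching at any set of chords turns the circle into a collection of closed walks of total cost $\OPT$.

\begin{graybox}
Let $x=\texttt{cabab}$, $y=\texttt{baba}$, and $z=\texttt{ababd}$.
The optimal tour is $\texttt{\#}\to x\to y\to z\to\texttt{\#}$, of cost~$9$.
Between $x$ and~$z$, its walk is
\[
x\to\underline{\texttt{abab}}\to\texttt{bab}\to y\to\texttt{aba}\to\underline{\texttt{abab}}\to z.
\]
The mutual edge $(x,z)$ is a veto, and its chord joins the two underlined visits.
Switching there gives a closed walk of cost~$7$ through $\texttt{\#},x,z$ and a closed walk of cost~$2$ through~$y$.
The string~$y$ is ambiguous, with $x_y=\texttt{aba}$ and $a_y=\texttt{b}$.
\end{graybox}

\begin{lemma}\label{lem:noncrossing}
No two chords cross.
\end{lemma}
\begin{proof}
Suppose that the chords of vetoes $e=(s,t)$ and~$f$ cross, where $e$ precedes~$f$.
Their ends cut the circle into four consecutive parts $A,B,C,D$.
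Switching at both chords gives the single closed walk $ADCB$.
Let $H'$ be the tour that lists the string points in the order of this walk.
By Lemma~\ref{lem:walk}, $H'$ is optimal.

By our placement of the points, no end of~$f$ lies between $s$ and the end of~$e$ on the descent from~$s$.
Likewise, no end of~$f$ lies between the other end of~$e$ and~$t$.
Hence $e\in H'$.

An edge of~$H$ that carries an end of $e$ or~$f$ comes after that veto in the fixed order, and so it comes after~$e$.
Thus every edge of~$H$ that precedes~$e$ is untouched and belongs to~$H'$.
Since $e\in H'\setminus H$, the vector of~$H'$ is lexicographically larger than that of~$H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vetoes}]
Let $v\ge1$ be the number of vetoes.
By Lemma~\ref{lem:noncrossing}, the chords divide the disk into $v+1$ \emph{regions}.
The regions form a tree whose links are the chords.
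Switching at all chords gives one closed walk per region, consisting of the parts of the circle on its boundary.
The \emph{cost} of a region is the cost of this walk, and these costs sum to $\OPT$.
Call a region \emph{full} if its boundary contains a string point and \emph{empty} otherwise.

\medskip\noindent\emph{The two ends of a mutual edge $(s,t)$ lie in the same region.}
If $(s,t)\in H$, then no veto leaves~$s$ or enters~$t$, so no chord ends between these two points.
If $(s,t)\notin H$, then it is a veto.
The ends of its chord are then the point immediately after~$s$ and the point immediately before~$t$.
In both cases the switched walk leads from $s$ to~$t$.

\medskip\noindent\emph{Full regions.}
Start at a string of a full region and follow mutual edges.
We stay in the region and either reach an ambiguous string or go around a cycle of mutual edges.
Hence every full region has at least one of the following types.
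\begin{enumerate}
\item It contains a short string. There are at most $m$ such regions.
\item Its cost exceeds $\ell/8$. There are at most $8\OPT/\ell$ such regions.
\item It contains a cycle~$C$ of mutual edges through long strings.
Then $C\in\mathcal C$ and $w(C)+o(C)\ge\ell$.
By Lemma~\ref{lem:cover}, there are at most $3\OPT/\ell$ such regions.
\item Its cost is at most $\ell/8$, and it contains a long ambiguous string.
By Lemma~\ref{lem:walk}, this string has a period of at most $\ell/8$.
By Lemma~\ref{lem:periodic}, there are at most $4\OPT/\ell$ such regions.
\end{enumerate}
By~\eqref{eq:span}, the number~$F$ of full regions is at most $m+15\OPT/\ell\le15k$.

\medskip\noindent\emph{Empty regions.}
Each part of the circle on the boundary of an empty region lies within a single edge of~$H$.
A chord joins two different edges of~$H$, so every leaf of the tree is full.
It follows that fewer than $F$ regions have degree at least three.

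The two chords of an empty region of degree two join the same two edges $(s,t)$ and $(s',t')$ of~$H$.
Only two chords can join these edges, namely those of $(s,t')$ and $(s',t)$.
Therefore no two empty regions of degree two are adjacent.
Suppressing these regions leaves a tree with fewer than $2F$ nodes, each link of which represents at most two chords.
Thus $v<4F\le60k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Add \texttt{\#} to the given instance, and extend the given order by placing the edges incident to \texttt{\#} at the end.
Let $H$ be the canonical tour, and let $H^-$ be the Hamiltonian path obtained from it by deleting \texttt{\#}.
This path spells a shortest superstring of the original instance.
Forbid the vetoes of~$H$.
By Theorem~\ref{thm:vetoes}, there are at most $60(k+2)$ of them, where $k$ is the original span.

We check by induction along the scan that the greedy algorithm takes exactly the edges of~$H^-$.
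An edge of~$H^-$ is compatible with the earlier edges of~$H^-$, so it is taken.
Any other edge that is not forbidden is preceded by an edge of~$H$ with the same tail or the same head.
That edge is not incident to \texttt{\#}, so it has already been taken, and the current edge is rejected.
\end{proof}

\subsection{Lower Bound}

In this subsection, instances do not include \texttt{\#}.

\begin{theorem}\label{thm:lower}
For all $q\ge1$ and $r\ge2$, there is an instance with strings of length at least~$2r$ and span $k\in[q,2q]$ on which at least $q$ pairs must be forbidden for the greedy algorithm to be optimal, however ties are broken.
\end{theorem}
\begin{proof}
Take $q$ copies of the classical bad instance (see~\cite{BJLTY94}) over disjoint alphabets:
\[
  x_i=c_i(a_ib_i)^r,\qquad y_i=(b_ia_i)^r,\qquad z_i=(a_ib_i)^rd_i\qquad(1\le i\le q).
\]
The only nonempty overlaps between distinct strings are those of $(x_i,z_i)$, of length~$2r$, and those of $(x_i,y_i)$ and $(y_i,z_i)$, of length $2r-1$.
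A path containing $(x_i,z_i)$ contains neither of the other two edges, and $2r<4r-2$.
So every optimal path avoids all edges $(x_i,z_i)$, and $\OPT=q(2r+4)$.
The greedy algorithm takes each edge $(x_i,z_i)$ unless it is forbidden.

Choosing $\ell=2r$ shows that $k\le2q$.
For $\ell\le2r+1$ we have $\OPT/\ell\ge q$, and for larger~$\ell$ all $3q$ strings are short.
Hence $k\ge q$.
\end{proof}

\section{A Fixed-Parameter Algorithm}
\label{sec:algorithm}

Trying all sets of $O(k)$ forbidden pairs already solves SCS in time $N^{O(k)}$.
In this section, we remove $k$ from the exponent of~$N$.

\subsection{Counting Ambiguous Strings}

\begin{theorem}\label{thm:ambiguous}
The number of ambiguous strings is $O(k\log k)$.
\end{theorem}

In view of Lemma~\ref{lem:special}, this comes down to the following statement about the repeats of a single string.

\begin{lemma}\label{lem:branching}
Let $u$ be a string and $h\ge1$ an integer.
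Let $\mathcal X$ be a set of $r\ge1$ substrings of~$u$, none of which is a prefix of another.
Suppose that each of them has the form $ax$, where $a$ is a letter, $|x|\ge h$, and $bx$ occurs in~$u$ for some letter $b\ne a$.
Then
\[
  hr\le4|u|(1+\ln r).
\]
\end{lemma}
\begin{proof}
For a nonempty string~$y$, let $E(y)$ be the set of positions of~$u$ at which an occurrence of~$y$ ends.
Put
\[
  \lambda(y)=\sum_b|E(by)|-\max_b|E(by)|,
\]
where $b$ ranges over letters.
Let $r(y)$ be the number of strings $ax\in\mathcal X$ such that $y$ is a prefix of~$x$.
Each $x$ has at least $h$ nonempty prefixes, so $hr\le\sum_yr(y)$.

We claim that $r(y)\le2\lambda(y)$.
Let the maximum in $\lambda(y)$ be attained at the letter~$a^*$.
Then $\lambda(y)$ is the number of occurrences of strings $by$ with $b\ne a^*$.
We assign the starting position of such an occurrence to every $ax$ counted by $r(y)$.
If $a\ne a^*$, we use the starting position of an occurrence of~$ax$.
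This is injective, since two strings starting at the same position are prefixes of one another.
If $a=a^*$, we use the starting position of an occurrence of $bx$ with $b\ne a^*$.
This is injective as well: if $a^*x$ and $a^*x'$ receive the same position, then one of $x,x'$ is a prefix of the other, and so $x=x'$.
The claim follows.

Next, we show that, for every integer $j\ge1$,
\begin{equation}\label{eq:light}
  |\{y\colon\lambda(y)\ge j\}|\le2|u|/j.
\end{equation}
Arrange the nonempty substrings of~$u$ in a forest in which $y$ is the parent of~$by$.
The sets $E(by)$ of the children are disjoint subsets of $E(y)$.
Mark the nodes with $\lambda(y)\ge j$, and call a node \emph{active} if its subtree contains a marked node.

A marked node with at most one active child has at least $j$ positions in the sets of its inactive children.
These positions are disjoint for different marked nodes.
So there are at most $|u|/j$ marked nodes with at most one active child.
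The nodes with two or more active children are no more numerous than the leaves of the forest of active nodes.
Those leaves are marked nodes with no active child, which proves~\eqref{eq:light}.

Since also $r(y)\le r$, we obtain
\[
  hr\le2\sum_y\min\{r,\lambda(y)\}
  =2\sum_{j=1}^{r}|\{y\colon\lambda(y)\ge j\}|
  \le4|u|\sum_{j=1}^r\frac1j\le4|u|(1+\ln r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambiguous}]
There are $m$ short strings.
Let $H$ be an optimal tour, and let $s$ be a long string with $|x_s|<\ell/2$.
Since $|\ov(s,H(s))|\le|x_s|$, the edge of~$H$ leaving~$s$ costs more than $\ell/2$.
So there are at most $2\OPT/\ell$ such strings.
By~\eqref{eq:span}, these two groups contain at most $2k$ strings in total.

Let $r$ be the number of remaining ambiguous strings, and assume $r\ge1$.
By Lemma~\ref{lem:special}, their suffixes $a_sx_s$ satisfy the assumptions of Lemma~\ref{lem:branching} for an optimal superstring~$u$ and $h=\lceil\ell/2\rceil$.
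Hence $r\le8k(1+\ln r)$.
As $1+\ln r\le2\sqrt r$, we get $r\le256k^2$, and therefore $r\le8k(1+\ln(256k^2))$.
\end{proof}

\begin{graybox}
The logarithm is needed.
Let $\cS$ consist of all binary strings of length $\ell\ge2$, so that $k=O(2^\ell/\ell)$, and break ties lexicographically.
For every~$y$ of length $\ell-1$, the first edge leaving $\texttt{1}y$ goes to $y\texttt{0}$, but it is preceded by $(\texttt{0}y,y\texttt{0})$.
This gives $2^{\ell-1}=\Omega(k\log k)$ ambiguous strings.
\end{graybox}

\subsection{Joining a Few Walks}

A walk in the hierarchical graph \emph{contains} a family of walks if it visits all their vertices and traverses every arc at least as many times as they do together.
The walks of the family need not appear in it contiguously.

\begin{lemma}\label{lem:join}
Let $Q_1,\dotsc,Q_q$ be walks in the hierarchical graph, of total length $N^{O(1)}$.
In time $2^{O(q)}N^{O(1)}$, one can find a cheapest closed walk containing them or determine that no such walk has cost at most~$N$.
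\end{lemma}
\begin{proof}
Let $Q_i[0],\dotsc,Q_i[d_i]$ be the vertices of~$Q_i$ in order; $d_i=0$ is allowed.
We use two kinds of \emph{items}, where $X\subseteq\{1,\dotsc,q\}$.
The item $(X,x,y)$ stands for a walk from $x$ to~$y$ containing the family $(Q_j)_{j\in X}$.
For $i\notin X$ and $0\le a\le b\le d_i$, the item $[X,a,b]_i$ stands for a walk from $Q_i[a]$ to $Q_i[b]$ containing the family formed by $(Q_j)_{j\in X}$ and the part of~$Q_i$ between positions $a$ and~$b$.

The initial items are $(\varnothing,x,x)$ with the empty walk, $(\varnothing,x,y)$ for every arc $x\to y$, and $[\varnothing,a,a+1]_i$ for every arc of~$Q_i$.
Further items are derived by the rules below.
Each rule concatenates the walks on its left-hand side.
The sets $X,Y,Z$ must be pairwise disjoint and must not contain~$i$ when $i$ appears.
\begin{align}
(X,x,y),\ (Y,y,z)&\ \Longrightarrow\ (X\cup Y,x,z),\label{r:concat}\\
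[X,a,b]_i,\ [Y,b,c]_i&\ \Longrightarrow\ [X\cup Y,a,c]_i,\label{r:part}\\
(X,Q_i[a],Q_i[a])&\ \Longrightarrow\ [X,a,a]_i,\label{r:insert}\\
[X,0,d_i]_i&\ \Longrightarrow\ (X\cup\{i\},Q_i[0],Q_i[d_i]),\label{r:finish}\\
[X,a,d_i]_i,\ (Y,Q_i[d_i],Q_i[0]),\ [Z,0,a]_i&\ \Longrightarrow\ (X\cup Y\cup Z\cup\{i\},Q_i[a],Q_i[a]).\label{r:rotate}
\end{align}
Every rule preserves the meaning of the items.

There are $2^{O(q)}N^{O(1)}$ items and rule instances.
We apply all rules in rounds and keep for each item the cheapest walk found so far.
Walks of cost above~$N$ are discarded, so every stored walk has $O(N)$ arcs.
Costs are nonnegative, so every derivable item has a cheapest derivation in which no item is repeated along a branch.
Hence it suffices to perform as many rounds as there are items.
We return the cheapest walk stored for an item $(\{1,\dotsc,q\},x,x)$.

It remains to derive such an item with the cost of an optimal closed walk~$R$.
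In the multiset of arcs of~$R$, replace the arcs of each~$Q_i$ by a single new arc from $Q_i[0]$ to $Q_i[d_i]$.
In-degrees still equal out-degrees, so the result decomposes into cycles.
Expanding the new arcs gives closed walks $R_1,\dotsc,R_p$.
Each of them is a concatenation of \emph{pieces}, which are single arcs or whole walks~$Q_i$, and each $Q_i$ is a piece exactly once.
Together they have the same vertices and the same multiset of arcs as~$R$.
Since $R$ is connected, they can be arranged in a rooted tree in which each walk shares a vertex with its parent.

Let $X_j$ be the set of indices~$i$ such that $Q_i$ is a piece in the subtree of~$R_j$.
We show by induction from the leaves that, for every vertex~$x$ of~$R_j$, the item $(X_j,x,x)$ can be derived with the total cost of this subtree.
Go around $R_j$ starting at~$x$, and insert the item of each child at one visit of a shared vertex.
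An insertion between two pieces uses~\eqref{r:concat}.
A piece~$Q_i$, together with the insertions inside it, is derived by \eqref{r:part}--\eqref{r:finish}.
If the traversal starts in the interior of a piece~$Q_i$, then its two parts and the rest of~$R_j$ are combined by~\eqref{r:rotate}.
For the root, this gives the required item.
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the greedy cycle cover, and evaluate the formula for the span with $W+O$ in place of $\OPT$; it suffices to try $\ell\le N+1$.
By Lemma~\ref{lem:cover}, the result $\tilde k$ satisfies $k\le\tilde k\le3k$.
Put $\beta=60\tilde k$.
By Theorem~\ref{thm:vetoes}, the canonical tour~$H$ has at most $\beta$ vetoes.

Let $D$ be the set of mutual edges.
Let $T$ be the set of ambiguous strings, and let $U$ be the set of strings that no mutual edge enters.
Both sets have size $c=n-|D|$.

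\medskip\noindent\emph{The algorithm.}
We try all possible choices in the following procedure and return the cheapest tour found.
\begin{enumerate}
\item Choose $T'\subseteq T$ and $U'\subseteq U$ with $|T'|=|U'|\ge c-\beta$.
\item Start with $M=\varnothing$ and scan the edges of $T'\times U'$ in the fixed order.
Whenever $M$ has no edge with the same tail or the same head as the current edge, choose either to add the current edge to~$M$ or to reject it.
At most $\beta$ rejections are allowed.
\item The graph $(\cS,D\cup M)$ consists of vertex-disjoint paths and cycles, where an isolated vertex counts as a path.
If it has at most $2\beta$ components, apply Lemma~\ref{lem:join} to their walks.
If a closed walk is found, it visits all input strings; turn it into a tour of at most the same cost.
\end{enumerate}

\noindent\emph{Correctness.}
Let $M^*=H\cap(T\times U)$, and let $T'$ and $U'$ be the sets of its tails and heads.
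If $s\in T\setminus T'$, then a mutual edge enters $H(s)$.
This edge does not leave~$s$, so it is not in~$H$ and is therefore a veto.
Different strings~$s$ give different vetoes.
Hence $|M^*|\ge c-\beta$, and the sets $T',U'$ are tried in Step~1.

In Step~2, choose to add exactly the edges of~$M^*$.
Suppose that an edge $(s,t)$ has to be rejected.
The edges of~$H$ leaving~$s$ and entering~$t$ both belong to~$M^*$, and neither has been scanned yet.
So $(s,t)$ is a veto.
Thus at most $\beta$ rejections are needed, and $M=M^*$ is one of the outcomes.

At most $\beta$ mutual edges are missing from~$H$.
Therefore $D\cup M^*$ contains at least $(n-c-\beta)+(c-\beta)=n-2\beta$ edges of the Hamiltonian cycle~$H$, and it has at most $2\beta$ components.

Finally, every edge $(s,t)\in D\cup M^*$ belongs to~$H$ or is a veto of~$H$.
In both cases, its descent is an initial part of the descent from~$s$ in the walk of~$H$, and its ascent is a final part of the ascent to~$t$.
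Each string is the tail of at most one such edge and the head of at most one.
So the walk of~$H$ contains the walks of all components, and its cost is $\OPT\le N$.
Step~3 therefore finds an optimal tour.

\medskip\noindent\emph{Running time.}
Each of $T'$ and $U'$ can be chosen in at most $\binom{c+\beta}{\beta}$ ways.
A run of Step~2 is determined by a sequence of at most $c$ additions and at most $\beta$ rejections.
Padding this sequence to exactly $c$ additions and $\beta$ rejections shows that there are at most $\binom{c+\beta}{\beta}$ runs.
Step~3 takes time $2^{O(\beta)}N^{O(1)}$.
Since $60k\le\beta\le180k$, the total time is at most
\[
  \binom{c+\beta}{\beta}^{3}2^{O(\beta)}N^{O(1)}\le(2+c/k)^{O(k)}\,N^{O(1)}.
\]
Theorem~\ref{thm:ambiguous} gives $c/k=O(\log k)$, which yields the first bound of Theorem~\ref{thm:main}.
The second bound follows from $c\le n$.
\end{proof}

We do not know whether the factor $\log\log k$ can be removed.

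\section*{AI disclosure}
The results and the text of this paper were produced by an AI model, Claude.
The proofs have not been reviewed by a human or checked in a proof assistant.

\begin{thebibliography}{GKLMN19}
\small
\bibitem[Bel62]{Bellman62}
R.~Bellman.
Dynamic programming treatment of the travelling salesman problem.
\emph{J.~ACM}, 9(1), 1962.

\bibitem[BFG$^+$17]{BFGKKS17}
I.~Bliznets, F.~V. Fomin, P.~A. Golovach, N.~Karpov, A.~S. Kulikov, and S.~Saurabh.
Parameterized complexity of superstring problems.
\emph{Algorithmica}, 79, 2017. arXiv:1502.01461.

\bibitem[BJL$^+$94]{BJLTY94}
A.~Blum, T.~Jiang, M.~Li, J.~Tromp, and M.~Yannakakis.
Linear approximation of shortest superstrings.
\emph{J.~ACM}, 41(4):630--647, 1994.

\bibitem[CGH$^+$26]{CGH26}
N.~Chukhin, R.~Gajjala, J.~Harviainen, A.~S. Kulikov, I.~Mihajlin, H.~Shibata, and A.~V. Smal.
The greedy superstring conjecture is false.
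arXiv:2609.01365, 2026.

\bibitem[CKMS26]{CKMS26}
N.~Chukhin, A.~S. Kulikov, I.~Mihajlin, and A.~Smal.
A tight cycle-cover inequality for shortest common superstring.
arXiv:2609.27921, 2026.

\bibitem[GMS80]{GMS80}
J.~Gallant, D.~Maier, and J.~A. Storer.
On finding minimal length superstrings.
\emph{J.~Comput. Syst. Sci.}, 20(1), 1980.

\bibitem[GKL$^+$19]{GKLMN19}
A.~Golovnev, A.~S. Kulikov, A.~Logunov, I.~Mihajlin, and M.~Nikolaev.
Collapsing superstring conjecture.
In \emph{APPROX/RANDOM}, 2019. arXiv:1809.08669.

\bibitem[GKM13]{GKM13}
A.~Golovnev, A.~S. Kulikov, and I.~Mihajlin.
Solving 3-superstring in $3^{n/3}$ time.
In \emph{MFCS}, 2013.

\bibitem[GKM14]{GKM14}
A.~Golovnev, A.~S. Kulikov, and I.~Mihajlin.
Solving SCS for bounded length strings in fewer than $2^n$ steps.
\emph{Inf. Process. Lett.}, 114(8), 2014.

\bibitem[GWY17]{GWY17}
G.~Gutin, M.~Wahlstr\"om, and A.~Yeo.
Rural postman parameterized by the number of components of required edges.
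\emph{J.~Comput. Syst. Sci.}, 83(1), 2017.

\bibitem[HK62]{HK62}
M.~Held and R.~M. Karp.
A dynamic programming approach to sequencing problems.
\emph{J.~SIAM}, 10(1), 1962.

\bibitem[KKP16]{KKP16}
J.~K\"arkk\"ainen, D.~Kempa, and M.~Pi\c{a}tkowski.
Tighter bounds for the sum of irreducible LCP values.
\emph{Theor. Comput. Sci.}, 656, 2016.

\bibitem[KMP09]{KMP09}
J.~K\"arkk\"ainen, G.~Manzini, and S.~J. Puglisi.
Permuted longest-common-prefix array.
In \emph{CPM}, 2009.

\bibitem[KK20]{KK20}
D.~Kempa and T.~Kociumaka.
Resolution of the Burrows--Wheeler transform conjecture.
In \emph{FOCS}, 2020.

\bibitem[KK26]{KK26}
T.~Koana and S.~Kumabe.
Breaking the $2^n$ barrier for directed Hamiltonicity.
arXiv:2609.39062, 2026.

\bibitem[KKN26]{KKN26}
T.~Koana, S.~Kumabe, and J.~Nederlof.
Subexponential-time algorithms for $k$-set cover and Hamiltonicity via containers.
arXiv:2612.05927, 2026.

\bibitem[NP09]{NP09}
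N.~Nagarajan and M.~Pop.
Parametric complexity of sequence assembly: theory and applications to next generation sequencing.
\emph{J.~Comput. Biol.}, 16(7), 2009.

\bibitem[Ope26]{OpenAI26}
OpenAI.
A polynomial-time 2-approximation for shortest common superstring.
Preprint, \url{github.com/openai/math}, September 2026.

\bibitem[TU88]{TU88}
J.~Tarhio and E.~Ukkonen.
A greedy approximation algorithm for constructing shortest common superstrings.
\emph{Theor. Comput. Sci.}, 57, 1988.

\bibitem[Ukk92]{Ukkonen92}
E.~Ukkonen.
Approximate string-matching with $q$-grams and maximal matches.
\emph{Theor. Comput. Sci.}, 92(1), 1992.
\end{thebibliography}
\end{document}
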